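\documentclass[onecolumn,10pt,a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ldim}{\underline{\dim}_R}
\newcommand{\udim}{\overline{\dim}_R}
\newcommand{\e}{\epsilon}

\begin{document}
\title{A Sampling Theorem for Stationary Processes\\ at the Rate-Distortion Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-distortion dimension (RDD) is shown to play, for an arbitrary stationary process of finite power, the part that bandwidth plays in the classical sampling theorem. The process, in discrete or continuous time, is multiplied by a known random waveform, low-pass filtered, and sampled uniformly. If the sampling rate exceeds the lower RDD, then the samples determine the whole trajectory exactly, with probability one. Neither the sampler nor the decoder depends on the source, and no sparsity, band limitation or mixing is assumed. A matching converse is proved in discrete time for every $\psi^*$-mixing source, with no regularity condition on its distribution or on the decoder. In particular, the critical rate of every i.i.d.\ source of finite variance is its lower R\'enyi information dimension. The critical rate of a piecewise-constant Markov process is also determined.
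\end{abstract}

\section{Introduction}

Two classical theorems say when a stationary signal can be represented at a lower rate with no loss at all. An ergodic finite-alphabet process has an invertible stationary encoding into any alphabet whose logarithmic size exceeds its entropy rate \cite{Krieger}. A band-limited process is determined by uniform samples taken faster than its Nyquist rate. Most structured analog processes fall under neither theorem, since their entropy is infinite and their spectrum fills the frequency axis.

As an example, take a process that holds its value and, with probability $p$ at each step, jumps to a fresh value drawn from a density. It occupies every frequency, yet it produces only $p$ new real numbers per unit time. Rezagah, Jalali, Erkip and Poor \cite{RJEP16} introduced the rate-distortion dimension (RDD) of a process to measure this kind of structure, extending the work of R\'enyi \cite{Renyi} and of Kawabata and Dembo \cite{KD}. The RDD of the example is $p$. It is natural to ask whether every stationary process can be sampled without loss at any rate above its RDD.

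Compressed sensing gives partial answers. For i.i.d.\ sources, a number of linear measurements per symbol just above the information dimension (ID) suffices \cite{WV,DJM}. For ergodic sources, Gaussian measurements at a rate just above the RDD give arbitrarily small distortion \cite{RJEP17}. These are block theorems: a new matrix is drawn for every blocklength, and the distortion or the failure probability disappears only in the limit. Such matrices are also hard to realize by a sampling device, as stressed in \cite{JM}, where a more realistic scheme is studied numerically. Sampling theory does treat fixed devices, but for particular signal models, such as multiband signals \cite{Landau,Bresler,ME} and signals with a finite rate of innovation \cite{VMB}. The random demodulator of Tropp et al.\ \cite{Tropp}, which consists of a mixer, a low-pass filter and a uniform sampler, acquires sparse multitone signals at a rate that is optimal up to logarithmic factors.

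This paper answers the question affirmatively. We prove that a random demodulator, with a continuously distributed mixing waveform and an ideal low-pass filter, acquires \emph{every} stationary process of finite power whose lower RDD is below the sampling rate. The device is fixed, the reconstruction is exact with probability one, and one decoder serves all sources. In continuous time the source need not be band-limited, and the filter can be taken causal. We then prove that, for a large class of discrete-time sources, no decoder succeeds at any rate below the lower RDD. These results concern what the samples determine. The decoder is a measurable map of the entire sample sequence, and no claim is made about its complexity.

Section \ref{sec:bg} gives the definitions and reviews the closest results. Section \ref{sec:main} proves the sampling theorem and Section \ref{sec:conv} its converse. Section \ref{sec:pwc} treats the piecewise-constant process, and Section \ref{sec:conc} states what remains open.

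\subsection{Notation}

Time ranges over $\Z$ or $\R$, and an integral over $\Z$ means a sum. A process $X$ is a Borel random element of $\R^{\Z}$ or of $L^2_{\rm loc}(\R)$. We write $\|x\|_T^2=\int_{(0,T]}x(t)^2dt$, and $x^n$ for the restriction of $x$ to $(0,n]$, extended by zero when convenient. A process is \emph{1-stationary} if its law is invariant under the unit shift. Its power is $P=\E\|X\|_1^2$, and \emph{all processes are assumed to have finite power}. The $b$-bit quantization $[x]_b=2^{-b}\lfloor 2^bx\rfloor$ acts on vectors coordinatewise. We put $\sinc t=\sin(\pi t)/(\pi t)$ and $u_+=\max(u,0)$. The Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$, and $\log$ is binary. The value of a constant $C$ may change between occurrences.

\section{Background}\label{sec:bg}

\begin{definition}[RDD \cite{RJEP16}]
Let $N(T,D)$ be the least size of a finite codebook $\Cc$ with $\E\min_{w\in\Cc}\|X-w\|_T^2\le TD$, and let $R(X,D)=\limsup_{T\to\infty}T^{-1}\log N(T,D)$. The lower RDD of $X$ is
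\[
\ldim(X)=2\liminf_{D\to0}\frac{R(X,D)}{\log\frac1D}.
\]
The upper RDD $\udim(X)$ is the corresponding upper limit.
\end{definition}

This operational definition covers both time axes. For an ergodic discrete-time source and $D>0$, the source coding theorem \cite[Sec.~9.8]{Gallager}, \cite[Sec.~7.2]{Berger} gives
\begin{equation}\label{eq:coding}
R(X,D)=\inf_m\ \inf_{\E\|X^m-\hat X^m\|^2\le mD}\ \frac1m I(X^m;\hat X^m),
\end{equation}
which is the function used in \cite{RJEP16}. The relations between the RDD and the ID that concern us are as follows; see also \cite{GK}.

\begin{theorem}[\cite{KD}, and Lemma 1 in \cite{RJEP16}]\label{thm:known}
If $X$ is i.i.d., then $\ldim(X)$ equals the lower R\'enyi ID $\underline d(X_1)=\liminf_b H([X_1]_b)/b$. If $X$ is a stationary ergodic discrete-time process, then $\udim(X)$ is at most its upper ID
\[
\bar d_o(X)=\lim_{k\to\infty}\limsup_{b\to\infty}\frac1b H([X_{k+1}]_b\mid[X^k]_b).
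\]
\end{theorem}

A discrete-time process is \emph{$\psi^*$-mixing} if $\psi^*(g)\to1$ as $g\to\infty$. Here $\psi^*(g)$ is the least constant such that $\Pr(E\cap F)\le\psi^*(g)\Pr(E)\Pr(F)$ for all $E\in\sigma(X_k:k\le0)$ and $F\in\sigma(X_k:k>g)$. For these sources and i.i.d.\ Gaussian matrices, Jalali and Poor \cite{JP} obtained universal recovery with vanishing normalized error at rates above $\bar d_o$. Universal decoders are also built from universal lossy codes in \cite{RJEP17}. Gutman and \'Spiewak \cite{GS} proved the converse to the result of \cite{JP}, under the added assumption that the local dimensions of all finite-dimensional marginals exist almost everywhere. In topological dynamics, Gutman and Tsukamoto \cite{GT} embed minimal systems of small mean dimension into band-limited signals. Their encoding is exact and time-invariant, but it is nonlinear and depends on the system.

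The samplers studied here are versions of the device in \cite{Tropp}. The waveform $\xi$ is independent of the source and known to the decoder.

\begin{definition}[Demodulator of rate $\delta$]\label{def:demod}
In discrete time, let $0<\delta<1$, and let the $\xi_k$ be i.i.d.\ with mean zero, variance one and a bounded density. The samples are
\[
Y_j=\sum_{k\in\Z}\sqrt\delta\,\sinc(j-\delta k)\,\xi_kX_k,\qquad j\in\Z.
\]
In continuous time, let $\delta>0$, and let $\xi$ be a centered stationary Gaussian process whose spectral density $\Gamma$ is continuous, positive, bounded and integrable, such as an Ornstein--Uhlenbeck process. The samples are
\[
Y_j=\int_\R h(j-\delta t)\,\xi(t)X(t)\,dt,\qquad j\in\Z,
\]
where $h$ is either the ideal filter $\sinc t$ or the causal filter $(1+t)^{-2}1_{\{t\ge0\}}$. The source is \emph{recoverable} if $X=\Phi(\xi,Y)$ almost surely for some Borel map $\Phi$.
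\end{definition}

Thus $Y_j$ is the filtered product $\xi X$ read at time $j/\delta$. Truncating the sum or integral at distance $2^i$ from the origin leaves a mean-square error $O(2^{-i})$. These truncations therefore converge almost surely, and $Y$ is a fixed Borel function of $(\xi,X)$.

In discrete time, let $\Pi_\delta$ be the orthogonal projection of $\ell^2(\Z)$ onto the frequencies in $[-\delta/2,\delta/2]$. For any offset $\theta$, the sequences
\begin{equation}\label{eq:basis}
\big(\sqrt\delta\,\sinc(j-\theta-\delta k)\big)_{k\in\Z},\qquad j\in\Z,
\end{equation}
form an orthonormal basis of its range. Since $\xi X$ is white, so is $Y$. The low-pass signal $U=\Pi_\delta(\xi X)$ satisfies $U_k=\sum_j\sqrt\delta\sinc(j-\delta k)Y_j$, so it is a fixed Borel function of $Y$ in the same way. Conversely, each $Y_j$ lies in the closed linear span of the $U_k$. We may therefore work with $(\xi,U)$, which is stationary jointly with $X$.

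\section{Exact Sampling of Analog Processes above the RDD}\label{sec:main}

The following is the main result.

\begin{theorem}\label{thm:main}
For each demodulator of rate $\delta$, in discrete or continuous time, there is a Borel map $\Phi$ such that
\[
\Pr\big(\Phi(\xi,Y)=X\big)=1
\]
for every stationary process $X$ with $\ldim(X)<\delta$.
\end{theorem}

The two cases share most of the proof. In continuous time we rescale so that $\delta=1$, which divides the RDD by $\delta$, and put $U=Y$. In discrete time we put $h(k)=\delta\sinc(\delta k)$. In both cases the output for an input $x$ is
\[
U_j(x)=\int h(j-t)\xi(t)x(t)\,dt,\qquad |h(t)|\le \frac{C}{1+|t|}.
\]
Let $K$ be the identity in discrete time and the Fourier multiplier $\sqrt\Gamma$ in continuous time. For $c\in\ell^2(\Z)$, set
\[
g_c(t)=\sum_jc_jh(j-t).
\]
For a signal $z$ with $\int z(t)^2(1+t^2)^{-1}dt<\infty$, define $T_n(z):\R^n\to L^2$ by $T_n(z)c=K(zg_c)$. Almost every path of a 1-stationary process satisfies this integrability condition. For fixed $z$, the vector $U^n(z)$ has covariance $T_n(z)^*T_n(z)$, so
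\begin{equation}\label{eq:HS}
\E\|U^n(z)\|^2=\|T_n(z)\|_{\HS}^2\le C\sum_{j=1}^n\int\frac{z(t)^2}{(1+|j-t|)^2}\,dt.
\end{equation}
The right side is at most $C\|z\|_n^2$ if $z$ is supported in $(0,n]$. Its mean is $O(\log n)$ if $z=X-X^n$ with $X$ 1-stationary.

The proof rests on three lemmas. In the first, the union bound over a codebook follows the compression-based arguments of \cite{JMal,RJEP17}. Those arguments use the fact that an i.i.d.\ Gaussian matrix maps every nonzero signal to a vector of full-rank covariance. A demodulator does not have this property. The other two lemmas show that it does give enough rank to the difference of two \emph{jointly stationary} signals with the same samples. The first two lemmas use no property of $h$ other than its decay.

\begin{lemma}\label{lem:count}
Let $X$ and $X'$ be 1-stationary, each independent of $\xi$, with $U(X)=U(X')$ almost surely. Suppose there are $r,\tau,p>0$ such that, for every $n$, with probability at least $p$ the operator $T_n(X-X')$ has at least $rn$ singular values of size at least $\tau$. Then $\ldim(X')\ge r$.
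\end{lemma}

\begin{lemma}\label{lem:rank}
Let $Z$ be 1-stationary, and let $E=\{Z\not\equiv0\}$ have positive probability. Suppose that, almost surely on $E$,
\begin{equation}\label{eq:kernel}
2c_0-\|c\|^2\le\kappa\quad\text{for every }c\in\ell^2(\Z)\text{ with }Zg_c=0\text{ a.e.}
\end{equation}
Then, for every $0<r<1-\kappa$, there are $\tau,p>0$ such that $T_n(Z)$ satisfies the singular value condition of Lemma \ref{lem:count}.
\end{lemma}

\begin{lemma}\label{lem:unique}
Let $(\xi,X,X')$ be jointly 1-stationary, with each of $X$ and $X'$ independent of $\xi$. If $U(X)=U(X')$ almost surely and $\ldim(X')<\delta$, then $X=X'$ almost surely.
\end{lemma}

In these lemmas the \emph{pair} $(X,X')$ may depend on $\xi$.

\begin{proof}[Proof of Lemma \ref{lem:count}]
Suppose that $\ldim(X')<r'<r''<r$. There are arbitrarily small $\e$ for which, for all large $n$, some codebook $\Cc_n$ of signals on $(0,n]$ satisfies
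\[
|\Cc_n|\le\e^{-r'n},\qquad \E\|X'-\hat X\|_n^2\le n\e^2,
\]
where $\hat X$ is the codeword nearest to $X'$. Write
\[
X-X'=(X^n-\hat X)+\Delta,\qquad \Delta=(X-X^n)-(X'-\hat X).
\]
Each of the two brackets in $\Delta$ is independent of $\xi$, and $U^n(X^n-\hat X)=-U^n(\Delta)$. Applying \eqref{eq:HS} to each bracket gives, for large $n$,
\[
\E\|T_n(\Delta)\|_{\HS}^2\le Cn\e^2,\qquad \E\|U^n(X^n-\hat X)\|^2\le Cn\e^2.
\]
Put $C_1=4C/p$. With probability at least $p/2$, both squared norms are at most $C_1n\e^2$ and the singular value condition holds. On this event $T_n(\Delta)$ has at most $4C_1n\e^2/\tau^2$ singular values of size at least $\tau/2$. This is at most $(r-r'')n$ when $\e$ is small. Let $k=\lceil r''n\rceil$. By Weyl's inequality, $z=X^n-\hat X$ then has the following properties:
\begin{enumerate}
\item[(a)] $T_n(z)$ has at least $k$ singular values of size at least $\tau/2$;
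\item[(b)] $\|U^n(z)\|^2\le C_1n\e^2$.
\end{enumerate}

Now fix a deterministic $z$, supported in $(0,n]$, that satisfies (a). We claim that (b) has probability at most $C_2^n\e^k$, where $C_2$ does not depend on $z$, $\e$ or $n$.

In continuous time $U^n(z)$ is Gaussian, and its projection onto its $k$ leading principal directions has density at most $(2/\tau)^k$. In discrete time $U^n(z)$ is a linear image of $\xi^n$, and $\|U^n(z)\|\ge(\tau/2)\|O\xi^n\|$ for a $k\times n$ matrix $O$ with orthonormal rows. By the Cauchy--Binet formula, the squares of the $k\times k$ minors of $O$ sum to one, so some minor has modulus at least $2^{-n/2}$. Conditioning on the $\xi_i$ outside that minor shows that $O\xi^n$ has density at most $C^n$. In both cases the claim follows, since a ball of radius $\rho$ in $\R^k$ has volume at most $(2\pi e\rho^2/k)^{k/2}$.

Since $X$ is independent of $\xi$, we may condition on $X$ and take a union bound over $z=X^n-w$ with $w\in\Cc_n$. This gives
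\[
p/2\le\big(C_2\,\e^{\,r''-r'}\big)^n,
\]
which is false for small $\e$ and large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
For $\tau>0$, define
\[
\phi_j(\tau)=\sup_c\Big\{2c_j-\|c\|^2-\frac1\tau\|K(Zg_c)\|^2\Big\}\in[0,1],
\]
where $c$ ranges over finitely supported sequences. Rational sequences suffice, so $\phi_j(\tau)$ is measurable. It is stationary in $j$ and decreases as $\tau\downarrow0$.

We first show that $\lim_{\tau\to0}\phi_0(\tau)\le\kappa$ almost surely on $E$. Take $\tau_i\to0$, and choose $c^{(i)}$ at which the expression in braces is nonnegative and within $1/i$ of $\phi_0(\tau_i)$. Then $\|c^{(i)}\|\le2$, and $f_i=Zg_{c^{(i)}}$ satisfies $\|Kf_i\|^2\le\tau_i$. Pass to a subsequence along which $c^{(i)}\to c$ weakly. The sequences $(h(j-t))_j$ are bounded in $\ell^2$ uniformly in $t$. Hence $f_i\to f=Zg_c$ pointwise, and $|f_i|\le C|Z|$.

In discrete time this gives $f=0$ directly. In continuous time, let $\chi$ have a smooth, compactly supported Fourier transform. Then
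\[
|\langle f_i,\chi\rangle|\le\|Kf_i\|\,\|\hat\chi/\sqrt\Gamma\|\to0,
\]
while $\langle f_i,\chi\rangle\to\langle f,\chi\rangle$ by dominated convergence. So the Fourier transform of the tempered distribution $f$ vanishes, and again $f=0$. Weak lower semicontinuity of the norm and \eqref{eq:kernel} now give $\lim_i\phi_0(\tau_i)\le2c_0-\|c\|^2\le\kappa$.

Fix $r<r_1<1-\kappa$. By bounded convergence we can choose $\tau$ with $(1+\tau)\E[\phi_0(\tau)\mid E]\le1-r_1$. Let $s_1,\dots,s_n$ be the singular values of $T_n(Z)$, and put $G=T_n(Z)^*T_n(Z)$. For $1\le j\le n$, restricting the supremum in $\phi_j$ to $c\in\R^n$ gives the $j$th diagonal entry of $(I+G/\tau)^{-1}$. Therefore
\[
\frac{\#\{i:s_i<\tau\}}{1+\tau}\le\sum_{i=1}^n\frac{\tau}{\tau+s_i^2}\le\sum_{j=1}^n\phi_j(\tau).
\]
The event $E$ is shift-invariant. So, given $E$, the fraction of singular values of size at least $\tau$ has mean at least $r_1$. As this fraction is at most one, it is at least $r$ with conditional probability at least $r_1-r$. We take $p=(r_1-r)\Pr(E)$.
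\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Put $Z=X-X'$, and suppose that $E=\{Z\not\equiv0\}$ has positive probability.

\emph{Continuous time.} By Poincar\'e recurrence, almost surely on $E$ the set $\{t:Z(t)\ne0\}$ meets every half-line $(-\infty,a)$ in positive measure. Let $c\in\ell^2$ have $c_a\ne0$ for some $a$. For the ideal filter, $g_c$ is a nonzero entire function. For the causal filter and any integer $i\le a$, on $(i-1,i)$ we have
\[
g_c(t)=\sum_{j\ge i}\frac{c_j}{(1+j-t)^2}.
\]
The right side is meromorphic in the plane and has a pole at $a+1$, so its zeros are isolated. For either filter, $g_c\neq0$ almost everywhere on $(-\infty,a)$, and hence $Zg_c\ne0$. Thus \eqref{eq:kernel} holds with $\kappa=0$. Lemmas \ref{lem:rank} and \ref{lem:count} give $\ldim(X')\ge1=\delta$, a contradiction.

\emph{Discrete time.} We use a classical fact. If $F\not\equiv0$ is entire and
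\begin{equation}\label{eq:type}
|F(w)|\le C(1+|w|)\,e^{\pi b|\operatorname{Im}w|},
\end{equation}
then $F$ cannot vanish on a set of integers of density greater than $b$. Indeed, if $\nu(u)$ counts its zeros of modulus at most $u$, Jensen's formula gives $\int_1^\rho\nu(u)u^{-1}du\le2b\rho+O(\log\rho)$.

The stationary sequence $\xi Z$ is a difference of two white sequences, so it has a bounded spectral density. Since $U_0(X)=U_0(X')$, this density vanishes on $[-\delta/2,\delta/2]$. Hence the spectrum of $((-1)^k\xi_kZ_k)_k$ lies in $[-(1-\delta)/2,(1-\delta)/2]$. For $1-\delta<b<1$, choose $\chi$ whose Fourier transform is smooth, equals one on that interval, and is supported in $[-b/2,b/2]$. Set
\[
F(w)=\sum_k(-1)^k\xi_kZ_k\,\chi(w-k).
\]
We have $|\chi(w)|\le C(1+|w|)^{-3}e^{\pi b|\operatorname{Im}w|}$, and $|\xi_kZ_k|=O(1+|k|)$ almost surely. So $F$ is entire and satisfies \eqref{eq:type}. The filter $(\chi(k))_k$ has frequency response one on the spectrum, so almost surely $F(k)=(-1)^k\xi_kZ_k$ for all $k$. The set $\{k:Z_k\ne0\}$ has a density by the ergodic theorem, and no $\xi_k$ vanishes. Letting $b\downarrow1-\delta$, we find that this density is at least $\delta$ almost surely on $E$.

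Now take $\ldim(X')<\delta'<\delta$, and replace $h$ by $\delta'\sinc(\delta'\,\cdot)$. The two outputs still agree, because $\xi Z$ has no spectrum in the narrower band. For this filter $g_c=\Pi_{\delta'}c$, which extends to an entire function satisfying \eqref{eq:type} with $b=\delta'$. On $E$, if $Zg_c=0$, this function vanishes on a set of density greater than $\delta'$. Hence $\Pi_{\delta'}c=0$. With $e_0$ the unit sequence at the origin, it follows that
\[
2c_0-\|c\|^2\le\|(I-\Pi_{\delta'})e_0\|^2=1-\delta'.
\]
Lemmas \ref{lem:rank} and \ref{lem:count} give $\ldim(X')\ge\delta'$, again a contradiction.
\end{proof}

To finish, we apply Lemma \ref{lem:unique} to two conditionally independent reconstructions. This is the relatively independent joining of ergodic theory \cite{Furstenberg}. Posterior sampling is used for compressed sensing in \cite{JKDP}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
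Let $\mathcal M$ be the set of 1-stationary laws with finite power and lower RDD below $\delta$. Codes can be concatenated. So a 1-stationary law of finite power lies in $\mathcal M$ if and only if, for some $r<\delta$ and arbitrarily small $\e$, there are an integer $n$ and a codebook $\Cc$ with
\begin{equation}\label{eq:crit}
|\Cc|\le\e^{-rn},\qquad\E\min_{w\in\Cc}\|X-w\|_n^2<n\e^2.
\end{equation}
Multiplying $\e$ by a bounded factor can be absorbed in an arbitrarily small increase of $r$. We may take $r$ and $\e$ rational and the codewords from a countable dense set, so $\mathcal M$ is a Borel set of laws.

If $\mu\in\mathcal M$, then almost every ergodic component of $\mu$ under the unit shift is also in $\mathcal M$. To see this, take codes satisfying \eqref{eq:crit} with parameters $n_i$ and $\e_i\to0$. By Fatou's lemma, for almost every component the ratio of its distortion to $n_i\e_i^2$ is bounded along a subsequence. It is therefore enough to find one decoder for all ergodic $\mu\in\mathcal M$.

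Let $\Lambda(\mu)$ be the law of the observation $(\xi,U)$ when $X\sim\mu$. The map $\Lambda$ is Borel. Suppose that $\Lambda(\mu)=\Lambda(\mu')$ for $\mu,\mu'\in\mathcal M$. Draw an observation from this law, and then draw $X$ and $X'$ independently from their conditional laws under $\mu$ and $\mu'$. By uniqueness of conditional laws, $(\xi,X,X')$ is 1-stationary. It satisfies the hypotheses of Lemma \ref{lem:unique}, so $X=X'$ almost surely. This has two consequences. First, $\Lambda$ is injective on $\mathcal M$, so its image is Borel and its inverse is Borel by the Lusin--Souslin theorem \cite[Sec.~15.A]{Kechris}. Second, taking $\mu'=\mu$, the conditional law of $X$ given the observation is almost surely a point mass.

Let $\mu\in\mathcal M$ be ergodic. Since $\xi$ is mixing and independent of $X$, the law $\Lambda(\mu)$ is ergodic. So the empirical distributions of the shifts of the observation $o$ converge weakly to $\Lambda(\mu)$ almost surely. Applying $\Lambda^{-1}$ to their limit gives a Borel estimate $\hat\mu(o)$ that equals $\mu$ almost surely.

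Fix a Borel injection $J$ of the signal space into $[0,1]$. Fix also a refining sequence of finite partitions that generates the Borel sets of the observation space, and let $B_i(o)$ be the member of the $i$th partition containing $o$. Define
\[
\Phi(o)=J^{-1}\Big(\lim_{i\to\infty}\E_{\hat\mu(o)}\big[J(X)\,\big|\,(\xi,U)\in B_i(o)\big]\Big),
\]
with $\Phi(o)=0$ wherever this expression is undefined. This map is Borel and does not depend on the source. By martingale convergence it returns $X$ almost surely.
\end{proof}

By Theorem \ref{thm:known}, every rate above the ID of an ergodic source is sufficient. For a nonergodic source it is enough that almost every ergodic component have lower RDD below $\delta$. The exceptional null set may depend on the source.

\begin{remark}
Recovery is stable in a qualitative sense. If $\ldim(X)<\delta$ and independent centered noise of variance $\sigma^2$ is added to each sample, then the minimum mean-square error per unit time tends to zero with $\sigma$. Indeed, the restriction of $X$ to a unit interval is an $L^2$ limit of bounded continuous functions of $\xi$ and finitely many $U_j$. The noise moves each $U_j$ by at most $\sigma$ in $L^2$.
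\end{remark}

\begin{remark}\label{rem:gauss}
In continuous time, let $X$ be centered Gaussian with spectral density the indicator of a symmetric set of finite measure $d$. Then $R(X,D)=\frac d2\log\frac dD$ for $D\le d$ \cite{Berger}, so its RDD is the Landau rate $d$. For these sources the rate in Theorem \ref{thm:main} cannot be lowered. Rescale so that $\delta=1<d$. If $X$ were recoverable, then for every $\eta>0$ there would be an $a$ such that $\xi$ and $n+2a$ samples estimate $X^n$ with mean-square error at most $\eta n$, for all $n$. Given $\xi$, the samples are jointly Gaussian with $X$. The covariance operator of $X^n$ has norm at most one and trace $dn$, so conditioning on these samples leaves an error of at least $dn-n-2a$. This is a contradiction when $\eta<d-1$.
\end{remark}

\section{Impossibility of Sampling below the RDD}\label{sec:conv}

From now on, time is discrete. A converse cannot be obtained by counting bits, because one noiseless sample can carry infinitely many. We obtain one under a polynomial bound on the lower tail of the information in a quantized block.

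Let $\imath_{\ell,t}$ be minus the logarithm of the conditional probability, given $(X_k)_{k\le0}$, of the realized word $[X^\ell]_t$. Put
\[
\alpha_\ell(s)=\Pr\big(\imath_{\ell,t}<s\ell t\ \text{ for some integer }t\in[\ell,\ell^2]\big).
\]

\begin{theorem}\label{thm:conv}
Let $X$ be stationary, and suppose that
\begin{equation}\label{eq:tail}
\sum_{\ell=2,4,8,\dots}\ell^2\alpha_\ell(s)<\infty.
\end{equation}
Then $X$ is not recoverable from any demodulator of rate $\delta<s$.
\end{theorem}

\begin{corollary}\label{cor:mix}
A stationary $\psi^*$-mixing process is recoverable if $\delta>\ldim(X)$, and is not recoverable if $\delta<\ldim(X)$. For an i.i.d.\ process the critical rate is $\underline d(X_1)$, whatever the distribution of $X_1$.
\end{corollary}

In proving the theorem we may assume $s\le1$. We may also increase $\delta$, since a wider low-pass signal determines a narrower one. So assume that $q\delta$ is an integer for some power of two $q$, and put $v_j=j-1/(2q)$. For $n$ a multiple of $q$, let $m=\delta n$ and
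\[
A=\big(\sqrt\delta\,\sinc(v_j-\delta k)\big)_{1\le j\le m,\ 1\le k\le n},\qquad V=A\,(\xi X)^n.
\]
By \eqref{eq:basis}, $\|A\|\le1$. Write $A_S$ for the submatrix formed by the columns in $S$. We need two lemmas.

\begin{lemma}\label{lem:det}
Partition $\{1,\dots,n\}$ into intervals whose lengths are multiples of $q$, and let $S$ contain exactly $\delta|I|$ points of each interval $I$. Then
\[
\log|\det A_S|\ge-C\sum_I|I|^2\log|I|,
\]
where $C$ depends only on $\delta$ and $q$.
\end{lemma}

\begin{lemma}\label{lem:lip}
If $X$ is recoverable, then for every $\eta>0$ there is an $L$ with the following property. For all large $n$ there are $L$-Lipschitz maps $\Psi_\xi:\R^m\to\R^n$, measurable in $\xi$, with $\E\|X^n-\Psi_\xi(V)\|^2\le\eta n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:det}]
List $\delta S$ as $u_1<\dots<u_m$, and write $u_j=v_j+e_j$. If the $j$th point of $S$ lies in an interval of length $\lambda_j$, then $|e_j|\le\lambda_j$. Also $e_j$ is at distance at least $1/(2q)$ from $\Z$, so $|\sin\pi e_j|\ge1/q$. Up to row signs and column factors, $A_S$ is the Cauchy matrix $(1/(v_i-u_j))$. Cauchy's formula gives
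\[
|\det A_S|=\prod_j\frac{\sqrt\delta\,|\sin\pi e_j|}{\pi|e_j|}\ \prod_{i<j}|\rho_{ij}|,
\]
where, with $D=j-i$,
\[
\rho_{ij}=\frac{D\,(u_j-u_i)}{(D+e_j)(D-e_i)}=1+\frac{e_ie_j}{(D+e_j)(D-e_i)}.
\]
The $j$th factor of the first product is at least $\sqrt\delta/(\pi q\lambda_j)$.

Put $\lambda=\max(\lambda_i,\lambda_j)$, and charge the pair $(i,j)$ to an index attaining this maximum. If $D<4\lambda$, the first expression gives $|\rho_{ij}|\ge\delta/(5\lambda)^2$. At most $8\lambda_j$ such pairs are charged to $j$. If $D\ge4\lambda$, the second expression gives $\ln\rho_{ij}\ge-4\lambda^2/D^2$. The total loss in the logarithm charged to $j$ is thus at most $C\lambda_j\log\lambda_j$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
Since $X_0$ is a function of $(\xi,U)$, there are an integer $a$ and a bounded Lipschitz function $F$ with
\[
\E\big(X_0-F((\xi_i,U_i)_{|i|\le a})\big)^2\le\eta/2.
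\]
Define $\Psi_\xi(v)_k=F\big((\xi_{k+i},(A^{\mathsf T}v)_{k+i})_{|i|\le a}\big)$ for $a<k\le n-a$, and set the other coordinates to zero. The Lipschitz constant of $\Psi_\xi$ is bounded independently of $n$ and $\xi$.

Let $\bar A$ be the extension of $A$ to all $j,k\in\Z$, so that $\bar A^{\mathsf T}\bar A=\Pi_\delta$. The vector $U^n-A^{\mathsf T}V$ is a linear image of the white sequence $\xi X$. The Hilbert--Schmidt norm of that linear map is at most the sum of the Hilbert--Schmidt norms of the two parts of $\bar A$ indexed by $\{j\in[1,m],\,k\notin[1,n]\}$ and $\{j\notin[1,m],\,k\in[1,n]\}$. Their entries are $O(1/(1+|j-\delta k|))$, so $\E\|U^n-A^{\mathsf T}V\|^2=O(\log n)$. By stationarity, $\E\|X^n-\Psi_\xi(V)\|^2\le(\eta/2+o(1))n$.
\end{proof}

The proof of Theorem \ref{thm:conv} counts pairs of nearby signals with almost equal samples. This is the idea behind the slicing theorems of geometric measure theory \cite{Mattila}, which are adapted to Gaussian matrices in \cite{GS}. For a Gaussian matrix only the distance between the two signals matters. Here the number of digits on which they agree matters at each instant, and we organize these numbers by a stopping-time decomposition of Calder\'on--Zygmund type.

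\begin{proof}[Proof of Theorem \ref{thm:conv}]
Suppose that $X$ is recoverable, and put $\gamma=s-\delta$ and $\kappa=\gamma^2/16$. The parameters are chosen in the following order.
\begin{itemize}
\item $\ell_0\ge\max(q,16/\gamma)$ is a large power of two.
\item $\eta$ is defined by $90\,\eta\,4^{\ell_0^2+1}=\ell_0^{-3}$, and $L$ is given by Lemma \ref{lem:lip}.
\item $B>\ell_0^2$ is an integer such that $\sigma=2^{-B}$ satisfies $L\sigma\le\sqrt\eta$.
\item $n\ge B$ is a large power of two.
\end{itemize}
No constant $C$ below depends on $\ell_0,\eta,B$ or $n$.

A \emph{dyadic interval} is a set of integers $(i\ell,(i+1)\ell]\subset(0,n]$, where $i$ is an integer and $\ell\ge\ell_0$ is a power of two. Such an interval $I$ is \emph{typical} for a sequence $x'$ if two conditions hold. First, $|x'_k|\le\ell^2$ on $I$. Second, for every integer $t\in[\ell,\ell^2]$, the word $[x'_I]_t$ has conditional probability at most $2^{-s\ell t}$ given the coordinates preceding $I$. Under the source law, $I$ is atypical with probability at most $\alpha_\ell(s)+P\ell^{-3}$. By \eqref{eq:tail}, for large $\ell_0$,
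\begin{equation}\label{eq:atyp}
\E\sum_{I\text{ atypical}}|I|^3\le n/10.
\end{equation}

\emph{Step 1: a likely event.} Tile $\R^m$ by cubes of side $\sigma$. Let $Q$ be the cube containing $V$, and let $p_\xi$ be the conditional law of $Q$ given $\xi$. Let $X'$ be a conditionally independent copy of $X$ given $(\xi,Q)$. Lemma \ref{lem:lip} and the triangle inequality give $\E\|X-X'\|_n^2\le9\eta n$. Let $\mathcal G$ be the event that
\begin{equation}\label{eq:G}
\|X-X'\|_n^2\le90\eta n,\qquad \sum_{I\text{ atypical for }X'}|I|^3\le n,\qquad \|\xi\|_n^2\le10n,\qquad p_\xi(Q)\ge2^{-Cn}\sigma^m.
\end{equation}
Each of the first three conditions fails with probability at most $1/10$, by Markov's inequality and \eqref{eq:atyp}. For the fourth, $\|V\|^2\le10Pn$ with probability at least $9/10$, and this ball meets at most $2^{Cn}\sigma^{-m}$ cubes. After increasing $C$, the fourth condition fails with probability at most $1/5$. Hence $\Pr(\mathcal G)\ge1/2$.

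Relative to the product of its three marginals, the law of $(\xi,X,X')$ has density $1/p_\xi(Q)$ where the two cubes agree, and zero elsewhere. Let $\mu$ be the source law, and let $\mathcal H$ be the set of pairs $(x,x')$ satisfying the first two conditions in \eqref{eq:G}. Then
\begin{equation}\label{eq:energy}
\tfrac12\le2^{Cn}\sigma^{-m}\iint_{\mathcal H}\omega(x-x')\,d\mu(x')\,d\mu(x),
\end{equation}
where
\[
\omega(z)=\Pr\big(\|A(\xi z)^n\|\le\sigma\sqrt n,\ \|\xi\|_n^2\le10n\big).
\]

\emph{Step 2: cells.} Fix $(x,x')\in\mathcal H$ and put $z=x-x'$. Let $b_k$ be the largest $b\in\{1,\dots,B\}$ with $|z_k|\le2^{-b}$, or zero if there is none. For a dyadic interval $I$, consider the $\delta|I|$ smallest of the numbers $b_k$, $k\in I$. Let $\beta(I)$ be their sum and $t(I)$ their maximum. Call $I$ \emph{heavy} if $t(I)>|I|^2$. The interval $(0,n]$ is not heavy.

The \emph{cells} are the maximal dyadic intervals that have a heavy half, together with the dyadic intervals of length $\ell_0$ that these leave uncovered. They partition $(0,n]$. No cell is heavy, since its parent would then have a heavy half. In particular $\beta(I)\le|I|^3$ for every cell.

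A cell is \emph{good} if it is of the first kind and if it and both its halves are typical for $x'$. Otherwise it is \emph{bad}. A cell of the second kind contains an index with $b_k\le\ell_0^2<B$, and so with $|z_k|>2^{-\ell_0^2-1}$. By the choice of $\eta$ there are at most $n/\ell_0^3$ such cells. Together with the second condition in \eqref{eq:G}, this gives
\begin{equation}\label{eq:bad}
\sum_{I\text{ bad}}|I|^3\le n+8n=9n.
\end{equation}

The \emph{type} of $(x,x')$ consists of the partition into cells, their labels as good or bad, and the numbers $\bar b_k=\min(b_k,|I|^2)$ for $k$ in a cell $I$. For every cell, the type determines $t(I)$, $\beta(I)$, and which halves are heavy.

\emph{Step 3: the probability over $\xi$.} Let $\tilde z_k=\sigma$ if $b_k=B$, and $\tilde z_k=z_k$ otherwise. Then $|\tilde z_k|\ge2^{-b_k-1}$ and $|\tilde z_k-z_k|\le2\sigma$. So the event defining $\omega(z)$ implies $\|A(\xi\tilde z)^n\|\le8\sigma\sqrt n$. Form $S$ by choosing, in every cell $I$, $\delta|I|$ indices with the smallest $b_k$. Given the $\xi_k$ outside $S$, the vector $A(\xi\tilde z)^n$ has density at most
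\[
C^m\Big(|\det A_S|\prod_{k\in S}|\tilde z_k|\Big)^{-1}.
\]
Lemma \ref{lem:det} now yields
\begin{equation}\label{eq:omega}
\omega(z)\le2^{Cn}\sigma^m\prod_{\text{cells }I}2^{\,\beta(I)+C|I|^2\log|I|}.
\end{equation}

\emph{Step 4: the probability of a type.} Fix $x$ and a type, and let $x'$ have law $\mu$. Consider a good cell $I$ of length $\ell$. Let $J$ be $I$ or one of its halves, and let $t\in[|J|,|J|^2]$ be an integer. For $k\in J$, the value of $\bar b_k$ and the bound $|x'_k|\le\ell^2$ leave at most $3\ell^2\,2^{(t-\bar b_k)_+}$ possibilities for $[x'_k]_t$. Hence, given the coordinates preceding $J$, the probability that $J$ is typical and has the prescribed numbers $\bar b_k$ is at most
\[
(3\ell^2)^{\ell}\,2^{\Theta},\qquad\Theta=\sum_{k\in J}(t-\bar b_k)_+-s|J|t.
\]
We choose $J$ and $t$ according to two cases.

If $t(I)\ge\gamma\ell^2/16$, take $J=I$ and $t=t(I)$. This lies in $[\ell,\ell^2]$, because $\ell\ge16/\gamma$ and $I$ is not heavy. The sum in $\Theta$ equals $\delta\ell t-\beta(I)$, so
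\[
\Theta=-\beta(I)-\gamma\ell t\le-\beta(I)-\kappa\ell^3.
\]

If $t(I)<\gamma\ell^2/16$, take $J$ to be a heavy half and $t=\ell^2/4$. At most $\delta\ell/2$ indices in $J$ have $\bar b_k<t$, so $\Theta\le-\gamma\ell^3/8$. In this case $\beta(I)\le\gamma\ell^3/16$, so again $\Theta\le-\beta(I)-\kappa\ell^3$.

The event considered for a cell depends only on the coordinates up to the end of that cell. Conditioning from left to right, we find that the type has probability at most
\begin{equation}\label{eq:typeprob}
\prod_{I\text{ good}}2^{-\beta(I)-\kappa|I|^3+C|I|\log|I|}.
\end{equation}

\emph{Step 5: summation.} There are at most $2^n$ partitions, and at most $\prod_I2(|I|^2+1)^{|I|}$ types with a given partition. Multiply this last count by \eqref{eq:omega} and \eqref{eq:typeprob}. The terms $\beta(I)$ cancel on good cells and are at most $|I|^3$ on bad ones. Take $\ell_0$ so large that the remaining error terms, which are $O(|I|^2\log|I|)$ for each cell, are at most $\kappa|I|^3/2$. Apart from the factor $2^{Cn}\sigma^m$, the logarithm of the product is then at most
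\[
-\frac\kappa2\sum_I|I|^3+2\sum_{I\text{ bad}}|I|^3\le-\frac\kappa2\ell_0^2\,n+18n,
\]
by \eqref{eq:bad}. Substituting in \eqref{eq:energy} gives $\frac12\le2^{(C-\kappa\ell_0^2/2)n}$. This is false when $\ell_0$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
Put $d=\ldim(X)$. By Theorems \ref{thm:known}, \ref{thm:main} and \ref{thm:conv}, it suffices to verify \eqref{eq:tail} for $s=d-3\eta>0$, where $\eta>0$ is arbitrary.

Fix a blocklength $M$. Let $\pi_t$ be the law of $[X^M]_t$, and put $\jmath_t=-\log\pi_t([X^M]_t)$. The process is ergodic, so \eqref{eq:coding} gives $\E\jmath_t\ge MR(X,4^{-t})$. Each unit cube contains $2^{Mt}$ quantization cells, so $\E2^{\jmath_t-\jmath_0-Mt}\le1$. Using $u_+\le2^u$, we get
\begin{equation}\label{eq:trunc}
\E(\jmath_t-Mt)_+\le H([X^M]_0)+1<\infty,
\end{equation}
where the entropy is finite because the power is. Thus $\zeta=\min(\jmath_t/(Mt),1)$ has mean at least $d-\eta$ for all large $t$. In particular $d\le1$.

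Choose $g$ with $\psi=\psi^*(g)\le e^{\eta^2}$, and then $M\ge2g/\eta$. Place $N=\lfloor\ell/(M+g)\rfloor$ blocks of length $M$ in $(0,\ell]$, each preceded by a gap of length $g$. Let $\zeta_i$ be the value of $\zeta$ on the $i$th block. Given the past, the joint law of the quantized blocks is at most $\psi^N\pi_t^{\otimes N}$. This implies
\[
\imath_{\ell,t}\ge Mt\sum_{i=1}^N\zeta_i-N\log\psi.
\]
By Hoeffding's inequality under the product law, it also implies, for large $t$,
\[
\Pr\Big(\sum_{i=1}^N\zeta_i<(d-2\eta)N\Big)\le\psi^Ne^{-2\eta^2N}\le e^{-\eta^2N}.
\]
Outside this event, $\imath_{\ell,t}\ge s\ell t$ when $\ell$ is large and $t\ge\ell$. Hence $\alpha_\ell(s)\le\ell^2e^{-\eta^2N}$ for large $\ell$, and \eqref{eq:tail} holds.
\end{proof}

\section{Sampling a Piecewise-Constant Process}\label{sec:pwc}

We return to the example in the introduction. Let $0<p<1$, and let $W_k$ be i.i.d.\ with a density of bounded support. Consider the stationary Markov process that sets $X_k=W_k$ with probability $p$, and $X_k=X_{k-1}$ otherwise, independently at each step. Its RDD is $p$ \cite[Corollary~1]{RJEP16}. It is not $\psi^*$-mixing, since $X_0$ has no atoms and yet $X_g=X_0$ with positive probability for every $g$. Theorem \ref{thm:conv} still applies.

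\begin{corollary}
The piecewise-constant process is recoverable from a demodulator of any rate $\delta>p$, by a decoder that knows neither $p$ nor the density. It is not recoverable from a demodulator of any rate $\delta<p$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}. For the second, let $\pi_t$ be the law of $[W_1]_t$. A change in the quantized value at time $k$ forces $X_k=W_k$. Hence, given the past, a word $w^\ell$ has probability at most $\prod_{k:\,w_k\ne w_{k-1}}\pi_t(w_k)$, where $w_0=[X_0]_t$. It follows that $\imath_{\ell,t}\ge t\sum_{k=1}^\ell\zeta_k$, where
\[
\zeta_k=1_{\{[X_k]_t\ne[X_{k-1}]_t\}}\min\Big(\frac{-\log\pi_t([X_k]_t)}{t},1\Big).
\]
The conditional mean of $\zeta_k$ given $(X_i)_{i<k}$ is at least
\[
p\,\E\min\Big(\frac{-\log\pi_t([W_1]_t)}{t},1\Big)-p\max_w\pi_t(w).
\]
The variable $W_1$ has no atoms and has ID one \cite{Renyi}. By \eqref{eq:trunc} applied to $W_1$, this lower bound tends to $p$ as $t\to\infty$. For $s<p$ and large $\ell$, the Azuma--Hoeffding inequality therefore gives $\alpha_\ell(s)\le\ell^2e^{-c\ell}$ for some $c>0$. Theorem \ref{thm:conv} completes the proof.
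\end{proof}

\section{Conclusions}\label{sec:conc}

After multiplication by a random waveform, any stationary process of finite power can be filtered and sampled without loss as though its Nyquist rate were its lower RDD. One sampler and one decoder serve every source of dimension below the rate. For this sampler, the lower RDD is the exact critical rate of all $\psi^*$-mixing sources, of the piecewise-constant process, and of the Gaussian sources in Remark \ref{rem:gauss}.

We have not determined the critical rate of every stationary source, nor the behavior at the critical rate itself. The proofs need a waveform with a density. They cover $\pm1$ sequences with an arbitrarily small known Gaussian perturbation, but not exact $\pm1$ sequences. Efficient decoding and quantitative noise bounds also remain open.

\begin{thebibliography}{99}

\bibitem{Krieger} W. Krieger, ``On entropy and generators of measure-preserving transformations,'' \emph{Trans. Amer. Math. Soc.}, vol. 149, 1970.

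\bibitem{RJEP16} F. E. Rezagah, S. Jalali, E. Erkip, and H. V. Poor, ``Rate-distortion dimension of stochastic processes,'' in \emph{Proc. IEEE ISIT}, 2016, arXiv:1607.06792.

\bibitem{Renyi} A. R\'enyi, ``On the dimension and entropy of probability distributions,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol. 10, 1959.

\bibitem{KD} T. Kawabata and A. Dembo, ``The rate-distortion dimension of sets and measures,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, 1994.

\bibitem{WV} Y. Wu and S. Verd\'u, ``R\'enyi information dimension: Fundamental limits of almost lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

\bibitem{DJM} D. L. Donoho, A. Javanmard, and A. Montanari, ``Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.

\bibitem{RJEP17} F. E. Rezagah, S. Jalali, E. Erkip, and H. V. Poor, ``Compression-based compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

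\bibitem{JM} A. Javanmard and A. Montanari, ``Subsampling at information theoretically optimal rates,'' in \emph{Proc. IEEE ISIT}, 2012, arXiv:1202.2525.

\bibitem{Landau} H. J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' \emph{Acta Math.}, vol. 117, 1967.

\bibitem{Bresler} Y. Bresler, ``Spectrum-blind sampling and compressive sensing for continuous-index signals,'' in \emph{Proc. Information Theory and Applications Workshop}, 2008.

\bibitem{ME} M. Mishali and Y. C. Eldar, ``Blind multiband signal reconstruction: Compressed sensing for analog signals,'' \emph{IEEE Trans. Signal Process.}, vol. 57, 2009.

\bibitem{VMB} M. Vetterli, P. Marziliano, and T. Blu, ``Sampling signals with finite rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol. 50, 2002.

\bibitem{Tropp} J. A. Tropp, J. N. Laska, M. F. Duarte, J. K. Romberg, and R. G. Baraniuk, ``Beyond Nyquist: Efficient sampling of sparse bandlimited signals,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

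\bibitem{Gallager} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{Berger} T. Berger, \emph{Rate Distortion Theory}. Prentice-Hall, 1971.

\bibitem{GK} B. C. Geiger and T. Koch, ``On the information dimension of stochastic processes,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.

\bibitem{JP} S. Jalali and H. V. Poor, ``Universal compressed sensing for almost lossless recovery,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

\bibitem{GS} Y. Gutman and A. \'Spiewak, ``Optimal compressed sensing for mixing stochastic processes,'' arXiv:2507.23175, 2025.

\bibitem{GT} Y. Gutman and M. Tsukamoto, ``Embedding minimal dynamical systems into Hilbert cubes,'' \emph{Invent. Math.}, vol. 221, 2020.

\bibitem{JMal} S. Jalali and A. Maleki, ``From compression to compressed sensing,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 40, 2016.

\bibitem{Furstenberg} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}. Princeton Univ. Press, 1981.

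\bibitem{JKDP} A. Jalal, S. Karmalkar, A. G. Dimakis, and E. Price, ``Instance-optimal compressed sensing via posterior sampling,'' in \emph{Proc. ICML}, 2021.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge Univ. Press, 1995.

\end{thebibliography}
\end{document}
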